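\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\fS}{\mathfrak S}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Constrained energy problems for arbitrary kernels]{Constrained energy problems for arbitrary kernels:\\ necessary and sufficient conditions for solvability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the constrained minimal energy problem with an external field for infinite dimensional vector measures on a locally compact space. Zorii gave sufficient conditions for its solvability when the kernel is positive definite and consistent, the interaction is electrostatic, and the field is lower semicontinuous or a potential. We allow any symmetric Borel kernel, any symmetric interaction matrix, and any Borel field. Assuming only that the admissible class is convex and the energy is bounded below on it, we find three independent conditions which together are necessary and sufficient for the weighted energy to attain its infimum whenever the latter is finite. If the attraction is controlled as in Zorii's theorem, one of them alone is equivalent to solvability for all nonnegative fields, with no other assumption on the kernel. For consistent kernels on $\sigma$-compact spaces, and for all radial kernels in $\mathbb R^d$ decreasing to zero, it then says that each plate is the union of a set of finite constraint measure and a set of finite capacity. For perfect kernels we also decide solvability for a prescribed field.
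\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $X$ be a locally compact Hausdorff space. Unless it is called signed, a \emph{measure} is a positive Radon measure, viewed as an inner regular Borel measure, and $\la u,\nu\ra:=\int u\,d\nu$. Measures carry the \emph{vague} topology, generated by the class $C_0$ of continuous functions of compact support. By a \emph{kernel} we mean any symmetric Borel function $\kappa:X\times X\to[-\infty,\infty]$, and we write $\kappa(\nu,\nu'):=\int\kappa\,d(\nu\otimes\nu')$.

A \emph{condenser} is a countable, locally finite family $(A_i)_{i\in I}$ of closed sets, its \emph{plates}; they may intersect. A \emph{vector measure} $\mu=(\mu^i)_{i\in I}$ has components $\mu^i$ supported by $A_i$. Given a real symmetric matrix $(c_{ij})_{i,j\in I}$ and an \emph{external field} $f=(f_i)_{i\in I}$ with Borel $f_i:A_i\to[-\infty,\infty]$, the \emph{energy} and the \emph{weighted energy} of $\mu$ are
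\[
Q(\mu):=\sum_{i,j\in I}c_{ij}\kappa(\mu^i,\mu^j),\qquad
G_f(\mu):=Q(\mu)+2\sum_{i\in I}\la f_i,\mu^i\ra .
\]
They are called finite if all the integrals and sums converge with the integrands replaced by their absolute values. The matrix is \emph{electrostatic} if $c_{ij}=\alpha_i\alpha_j$ with signs $\alpha_i=\pm1$; then $A^\pm$ denotes the union of the plates of sign $\pm1$.

Fix numbers $a_i>0$, continuous functions $g_i:A_i\to(0,\infty)$, and a vector measure $\sigma$, the \emph{constraint}. The problem is to minimize $G_f(\mu)$ among all $\mu$ with finite weighted energy such that
\[
\mu^i\le\sigma^i\quad\text{and}\quad\la g_i,\mu^i\ra=a_i\quad\text{for all }i\in I.
\]
Its scalar logarithmic form comes from the theory of discrete orthogonal polynomials \cite{R,DS}; see \cite{CDLO} for recent work on Riesz kernels.

Zorii \cite[Theorem~6.2]{Z} proved that, if admissible measures exist, the minimizers form a nonempty, vaguely compact set under the following hypotheses (see Sec.~\ref{kernels} for the terminology).
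\begin{itemize}
\item[(Z1)] The kernel is positive definite and consistent, the matrix is electrostatic, and $A^+\cap A^-=\varnothing$.
\item[(Z2)] Either all $\alpha_i=+1$, or $\sum_i a_i/\inf_{A_i}g_i<\infty$ and $\sup_{A^+\times A^-}\kappa<\infty$.
\item[(Z3)] Each $A_i$ is compact or of finite interior capacity. Each $g_i$ is bounded, or $g_i^{r_i}\le\kappa(\cdot,\tau_i)$ nearly everywhere on $A_i$ for some $r_i>1$ and some $\tau_i$ of finite energy. Further, $\inf_{A_i}g_i>0$ or $A_i$ is $\sigma$-compact.
\item[(Z4)] Either all $f_i$ are lower semicontinuous, and nonnegative unless $X$ is compact, or $f_i=\alpha_i\kappa(\cdot,\zeta)$ with a signed $\zeta$ of finite energy.
\end{itemize}

Sufficient conditions were later found for touching plates, both for Riesz kernels and finite $I$ \cite{DFHSZ} and for infinite condensers \cite{Z2}. It is observed in \cite{DFHSZ} that a constraint of finite mass prevents loss of charge at infinity. Without a constraint, and for perfect kernels, sums of fields of the two types in (Z4) are treated in \cite{Z3} for one plate, while \cite{Z1} studies the vectors $(a_i)$ for which the problem is solvable. In all these works the kernel is positive definite. Attractive--repulsive radial kernels in $\mathbb R^d$, with Lebesgue measure as the constraint, are considered in \cite{BCT}.

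The purpose of this paper is to replace (Z1)--(Z4) by conditions that are necessary as well as sufficient, and to do so outside the class of positive definite kernels. Our main result, Theorem~\ref{main}, characterizes the data for which $G_f$ attains its infimum for \emph{every} Borel field that makes the infimum finite. Theorem~\ref{pos} shows that for nonnegative fields (Z1) can be deleted altogether: under a weakened form of (Z2), solvability is equivalent to a tightness property. For a class of kernels wider than the consistent ones, Theorem~\ref{split} turns this property into an explicit condition on each $\sigma^i$, which is the exact substitute for (Z3). Theorem~\ref{fixed} deals with a prescribed field when this condition fails.

The approach of \cite{Z} rests on strong completeness in a pre-Hilbert space, which is not available here. For sufficiency we show instead that a piece of charge which escapes from a sequence of admissible measures can be attached to any other admissible measure. Such a piece therefore cannot have negative weighted energy in the limit (Lemma~\ref{graft}). This step is in the spirit of \cite{BL,Li}. For necessity we use the argument of Simons \cite{Si}. That attainment of all linear perturbations forces weak compactness, or uniform integrability, is known from variants of James' theorem \cite{ORG,SR,Ow}. We need a version in which attainment is assumed only where the infimum is finite (Lemma~\ref{james}). The role of each hypothesis is shown by the examples in Sec.~\ref{sharp}.

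\section{Preliminaries: vector measures, dominated nets, kernels}

\subsection{Vector measures and their energies}
Let $Y$ be the topological sum of the $A_i$. We identify vector measures with measures on $Y$; the vague topology on $Y$ is the product of those on the $A_i$. The field $f$ becomes a function on $Y$, and so does each $g_i$, extended by zero off the $i$-th summand. Let $k:=c_{ij}\kappa$ on $A_i\times A_j\subset Y\times Y$, where $0\cdot\infty=0$ here and below. Put
\[
J(\mu,\nu):=\int|k|\,d(\mu\otimes\nu),\qquad U^\nu(y):=\int|k(y,y')|\,d\nu(y'),
\]
and $Q(\mu,\nu):=\int k\,d(\mu\otimes\nu)$ if $J(\mu,\nu)<\infty$. Then $Q(\mu)=Q(\mu,\mu)$; likewise we write $J(\mu):=J(\mu,\mu)$. A measure $\mu$ with all $\la g_i,\mu\ra$ finite is carried by a $\sigma$-compact set. For such measures $U^\nu$ is Borel and $J(\mu,\nu)=\la U^\nu,\mu\ra$.

\subsection{Dominated nets and uniform integrability}
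The following elementary fact takes the place of all semicontinuity assumptions.

\begin{lemma}\label{dom}
Let $\pi$ be a measure on a locally compact space. The set $\{\mu:\mu\le\pi\}$ is vaguely compact. If a net $(\mu_s)$ in it converges vaguely to $\mu$, then
\begin{itemize}
\item[\rm(a)] $\la u,\mu_s\ra\to\la u,\mu\ra$ for every $\pi$-integrable Borel function $u$;
\item[\rm(b)] $\la u,\mu\ra\le\liminf_s\la u,\mu_s\ra$ for every Borel function $u\ge0$.
\end{itemize}
Both assertions also hold for $\mu_s\otimes\mu_s$, $\mu\otimes\mu$ and $\pi\otimes\pi$.
\end{lemma}

\begin{proof}
The set is vaguely bounded and closed, hence compact. For $\nu\le\pi$ we have $|\la u-\varphi,\nu\ra|\le\|u-\varphi\|_{L^1(\pi)}$, so (a) follows from the density of $C_0$ in $L^1(\pi)$. For products, use the density of the linear span of the functions $\varphi\otimes\varphi'$. To get (b), apply (a) to $\min(u,n)1_K$ and take the supremum over $n$ and compact $K$.
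\end{proof}

We say that a Borel function $u\ge0$ on $Y$ is \emph{uniformly integrable} over a family $\cB$ of measures if $\sup_{\mu\in\cB}\la u1_{D_n},\mu\ra\to0$ for every sequence of Borel sets $D_n\downarrow\varnothing$.

\begin{lemma}\label{tight}
Let $\cB$ consist of measures $\mu\le\sigma$. Then $g_i$ is uniformly integrable over $\cB$ if and only if
\begin{equation}\label{eqT}
\inf_{K\subset A_i\ \mathrm{compact}}\ \sup_{\mu\in\cB}\int_{A_i\setminus K}g_i\,d\mu^i=0.
\end{equation}
In that case $\la g_i,\mu_s\ra\to\la g_i,\mu\ra$ for every net in $\cB$ converging vaguely to $\mu$.
\end{lemma}

\begin{proof}
Since $g_i1_K$ is $\sigma$-integrable, \eqref{eqT} implies uniform integrability. It also gives the last assertion, by Lemma~\ref{dom}(a) on $K$ and Lemma~\ref{dom}(b) off $K$. If \eqref{eqT} fails, inner regularity provides $\delta>0$, disjoint compact sets $L_n$ and $\mu_n\in\cB$ with $\la g_i1_{L_n},\mu_n\ra>\delta$. Then uniform integrability fails for $D_n:=\bigcup_{m\ge n}L_m$.
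\end{proof}

\subsection{Consistent and weakly consistent kernels}\label{kernels}
These notions are not used in Theorems~\ref{main} and~\ref{pos}. Let $\kappa>-\infty$ be lower semicontinuous, and nonnegative unless $X$ is compact. Let $\cE^+$ be the class of measures on $X$ of finite energy. The kernel is \emph{positive definite} if $\kappa(\nu,\nu)\ge0$ for all signed $\nu$ for which this is defined; we write $\|\nu\|:=\kappa(\nu,\nu)^{1/2}$. Such a kernel is \emph{consistent} if $\kappa(\nu_s,\tau)\to\kappa(\nu,\tau)$ for every $\tau\in\cE^+$ whenever a norm bounded net $(\nu_s)\subset\cE^+$ converges vaguely to $\nu$. It is \emph{perfect} if, moreover, $\|\nu\|=0$ only for the signed measure $\nu=0$. See \cite{F1,F2}.

\begin{definition}
A lower semicontinuous kernel $\kappa\ge0$, positive definite or not, is \emph{weakly consistent} if, with the same notation $\|\cdot\|$,
\begin{itemize}
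\item[(K1)] $\kappa(\nu,\tau)\le\beta\|\nu\|\|\tau\|$ for all $\nu,\tau\in\cE^+$, where $\beta\ge1$ is a constant;
\item[(K2)] $\kappa(\nu_n,\tau)\to\kappa(\nu,\tau)$ for every $\tau\in\cE^+$ whenever a sequence $(\nu_n)$ is dominated by one measure, $\sup_n\|\nu_n\|<\infty$, and $\nu_n\to\nu$ vaguely.
\end{itemize}
\end{definition}

Every nonnegative consistent kernel is weakly consistent. So are many kernels that are not positive definite, such as $1_{\{|x-y|<1\}}$.

\begin{lemma}\label{radial}
If $p:[0,\infty)\to[0,\infty]$ is nonincreasing, right continuous, and tends to zero at infinity, then $p(|x-y|)$ is weakly consistent on $\mathbb R^d$.
\end{lemma}

\begin{proof}
Write $\kappa=\int_0^\infty\chi_t\,dt$, where $\chi_t$ is the indicator of $\{\kappa>t\}=\{|x-y|<r_t\}$. For $r_t>0$, partition $\mathbb R^d$ into congruent lattice cubes $P$ of diameter $r_t/2$. Each lies within distance $r_t$ of at most $\beta=\beta(d)$ cubes. Hence
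\[
\chi_t(\nu,\tau)\le\beta\Bigl(\sum_P\nu(P)^2\Bigr)^{1/2}\Bigl(\sum_P\tau(P)^2\Bigr)^{1/2}
\le\beta\,\chi_t(\nu,\nu)^{1/2}\chi_t(\tau,\tau)^{1/2}.
\]
Integrating in $t$, we get (K1) for $\kappa$ and for $\kappa-\kappa_m$, where $\kappa_m:=\int_{1/m}^m\chi_t\,dt$. Given $\tau\in\cE^+$ and $\varepsilon>0$, choose a compact $K$ and $m$ with $\|\tau-\tau|_K\|<\varepsilon$ and $(\kappa-\kappa_m)(\tau,\tau)<\varepsilon^2$. Then $|\kappa(\nu,\tau)-\kappa_m(\nu,\tau|_K)|\le2\beta\varepsilon\|\nu\|$ for all $\nu\in\cE^+$. As $\kappa_m(\cdot,\tau|_K)$ is bounded and compactly supported, (K2) follows from Lemma~\ref{dom}.
\end{proof}

\section{Main results}\label{results}

\subsection{Standing notation. The three conditions}
Write
\begin{gather*}
\cA:=\{\mu\le\sigma:\ J(\mu)<\infty,\ \la g_i,\mu\ra=a_i\text{ for all }i\in I\},\\
\cA_f:=\{\mu\in\cA:\ \la|f|,\mu\ra<\infty\},\qquad V_f:=\inf_{\mu\in\cA_f}G_f(\mu),
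\end{gather*}
and let $\fS_f$ be the set of minimizers. Under (Z1) and (Z4), $\cA_f$ is the admissible class of \cite{Z}. We always assume $\cA\ne\varnothing$. A set $\cB\subset\cA$ is called \emph{bounded} if $\sup_{\mu\in\cB}J(\mu)<\infty$. Consider the following conditions.
\begin{itemize}
\item[(B)] For every $M\in\mathbb R$, $J(\mu,\nu)$ is bounded over all $\mu,\nu\in\cA$ with $Q(\mu)\le M$ and $Q(\nu)\le M$.
\item[(T)] Relation \eqref{eqT} holds for every $i\in I$ and every bounded $\cB\subset\cA$.
\item[(C)] If a bounded sequence $(\mu_n)\subset\cA$ converges vaguely to $\mu\in\cA$, then $J(\mu_n,\nu)\to J(\mu,\nu)$ for all $\nu\in\cA$.
\end{itemize}
Thus (B) limits the cancellation in the energy, (T) is tightness, and (C) is a consistency property required of admissible measures only.

\subsection{Minimizers: existence and vague compactness}

\begin{theorem}\label{main}
Let the kernel, the matrix, the condenser and the constraint be arbitrary. Assume that $\cA$ is convex and $Q$ is bounded below on $\cA$. Then the following are equivalent:
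\begin{itemize}
\item[\rm(i)] $\fS_f\ne\varnothing$ for every Borel field $f$ with finite $V_f$;
\item[\rm(ii)] for every such $f$ and every $c\in\mathbb R$, the set $\{\mu\in\cA_f:G_f(\mu)\le c\}$ is vaguely compact, and hence $\fS_f$ is nonempty and vaguely compact;
\item[\rm(iii)] conditions {\rm(B)}, {\rm(T)} and {\rm(C)} hold.
\end{itemize}
\end{theorem}

\begin{remark}
Convexity of $\cA$ just means that any two admissible measures have finite mutual energy. Both assumptions of the theorem hold automatically for a positive definite kernel and an electrostatic matrix. In the setting of \cite{Z} the equivalence is therefore unconditional: consistency, disjointness of the plates and (Z2)--(Z4) are not assumed. Since $|Q|\le J$, both assumptions also follow from (B), so (iii) implies (ii) for all data.
\end{remark}

For nonnegative fields, neither convexity nor (C) is needed once the attractive part $k^-:=\max(-k,0)$ is controlled as follows.
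\begin{itemize}
\item[(A)] There are $b_{ij}\ge0$ with $\sum_{i,j}b_{ij}a_ia_j<\infty$ such that $h:=(k^--b)^+$ is $\sigma\otimes\sigma$-integrable, where $b(y,y'):=\sum_{i,j}b_{ij}g_i(y)g_j(y')$.
\end{itemize}
For $\kappa\ge0$ and an electrostatic matrix, (Z2) implies (A) with $h=0$: take $b_{ij}=0$ if all $\alpha_i=+1$, and otherwise $b_{ij}=\sup_{A^+\times A^-}\kappa/(\inf_{A_i}g_i\cdot\inf_{A_j}g_j)$. Condition (A) also covers overlapping opposite plates if their constraints have finite mutual energy. With $N:=\sum b_{ij}a_ia_j+\int h\,d(\sigma\otimes\sigma)$, it yields
\begin{equation}\label{JQ}
Q(\mu)\ge-N\quad\text{and}\quad J(\mu)\le Q(\mu)+2N
\end{equation}
for all $\mu\le\sigma$ with $J(\mu)<\infty$ and $\la g_i,\mu\ra\le a_i$, $i\in I$.

\begin{theorem}\label{pos}
For any kernel and matrix satisfying {\rm(A)}, the following are equivalent:
\begin{itemize}
\item[\rm(i)] $\fS_f$ is nonempty and vaguely compact for every Borel $f\ge0$ with $\cA_f\ne\varnothing$;
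\item[\rm(ii)] $\fS_f\ne\varnothing$ whenever $0\le f\le tg_i$ for some $i\in I$ and $t>0$;
\item[\rm(iii)] condition {\rm(T)} holds.
\end{itemize}
If $X$ is $\sigma$-compact, it is enough to take continuous fields in {\rm(ii)}.
\end{theorem}

\subsection{A criterion in terms of the constraint}
For a Borel set $E\subset A_i$ put
\[
C_i(E):=\sup\{\la g_i,\nu\ra:\ \nu\le\sigma^i,\ \kappa(\nu,\nu)\le1,\ \operatorname{supp}\nu\subset E\text{ is compact}\}.
\]
The square of the same supremum, taken without the requirement $\nu\le\sigma^i$, is called the \emph{$g_i$-capacity} of $E$. For $g_i=1$ it is the interior capacity.

\begin{theorem}\label{split}
Let $\kappa$ be weakly consistent, let the matrix be electrostatic, and let {\rm(A)} hold. Then the following are equivalent:
\begin{itemize}
\item[\rm(i)] $\fS_f$ is nonempty and vaguely compact for every Borel $f$ with finite $V_f$;
\item[\rm(ii)] $\fS_f\ne\varnothing$ for the fields in Theorem~{\rm\ref{pos}(ii)};
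\item[\rm(iii)] $C_i(A_i)<\infty$ for all $i\in I$.
\end{itemize}
They are implied by the next assertion, and are equivalent to it if $X$ is $\sigma$-compact:
\begin{itemize}
\item[\rm(iv)] each $A_i$ has a Borel subset $F_i$ of finite $g_i$-capacity with $\int_{A_i\setminus F_i}g_i\,d\sigma^i<\infty$.
\end{itemize}
\end{theorem}

Conditions (iii) and (iv) concern each plate separately and involve neither the signs nor the charges $a_i$.

\begin{corollary}\label{cor}
Under {\rm(Z1)} and {\rm(Z2)}, assertions {\rm(i)--(iii)} of Theorem~{\rm\ref{split}} are equivalent, and {\rm(Z3)} implies them. In particular, {\rm\cite[Theorem~6.2]{Z}} holds for every Borel field with finite $V_f$.
\end{corollary}

\subsection{A prescribed field}\label{secfixed}
If some $C_i(A_i)$ are infinite, solvability depends on the field. In this subsection $\kappa\ge0$ is perfect, the matrix is electrostatic, (A) holds, and the $\sigma^i$ are pairwise singular on $X$ (for instance, the plates are disjoint). Let
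\[
f_i=\psi_i+\alpha_i\kappa(\cdot,\zeta),\qquad\cA_f\ne\varnothing,
\]
where $\psi_i\ge0$ is Borel and $\zeta$ is signed with $|\zeta|\in\cE^+$. The values of $f_i$ on the set where $\kappa(\cdot,|\zeta|)=\infty$ are immaterial. Put $R\mu:=\sum_i\alpha_i\mu^i$ and
\begin{gather*}
w_i:=\sup\bigl\{w\ge0:\ C_i(\{\psi_i<wg_i\})<\infty\bigr\}\in[0,\infty],\\
\widehat G(\mu):=\|R\mu+\zeta\|^2-\|\zeta\|^2+2\sum_{i\in I}\bigl[\la\psi_i,\mu^i\ra+w_i(a_i-\la g_i,\mu\ra)\bigr].
\end{gather*}
For $\ell$ with $w_\ell<\infty$, let $\cR_\ell$ consist of all $\mu\le\sigma$ with $J(\mu)<\infty$, $\la g_\ell,\mu\ra<\infty$, and $\la g_i,\mu\ra\le a_i$ for $i\ne\ell$. We shall see that $\widehat G$ has at most one minimizer $\mu$ on $\cR_\ell$. Set $m_\ell:=\la g_\ell,\mu\ra$ if it exists, and $m_\ell:=\infty$ if it does not or if $w_\ell=\infty$. Observe that $m_\ell$ does not depend on $a_\ell$.

\begin{theorem}\label{fixed}
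Under these assumptions, $\fS_f\ne\varnothing$ if and only if $a_\ell\le m_\ell$ for all $\ell\in I$.
\end{theorem}

The use of an auxiliary problem with a free charge goes back to \cite{Z1}. There $\psi=0$, no constraint is imposed, and the description is complete when only one plate has infinite capacity.

\begin{remark}
The necessity of (B) and (C) refers to the class of all Borel fields; we do not claim it for the narrower classes (Z4). For nonconvex $\cA$ we have only Theorem~\ref{pos}, and no criterion covering fields of arbitrary sign.
\end{remark}

The proofs occupy Sections~\ref{pfmain}--\ref{pffixed}; the next two sections prepare them.

\section{Attainment and uniform integrability}\label{secjames}

Let $\Phi:\cA\to\mathbb R$ be any function bounded below. Let $\mathcal U$ be the cone of all Borel $u\ge0$ on $Y$ such that $\la u,\mu\ra<\infty$ for every $\mu\in\cA$, and put
\[
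\Lambda(u):=\sup_{\mu\in\cA}\,[\la u,\mu\ra-\Phi(\mu)],\qquad u\in\mathcal U.
\]
Then $\Lambda(0)$ is finite, and $u_n\uparrow u$ implies $\Lambda(u_n)\uparrow\Lambda(u)$. The first lemma is a form of Simons' inequality, and its proof follows \cite{Si}.

\begin{lemma}\label{simons}
Let $u_n\in\mathcal U$ decrease to zero pointwise, and let $\Lambda(u_1)<\infty$. Suppose that the supremum $\Lambda(v)$ is attained for every $v=\sum_nt_nu_n$ with $t_n\ge0$ and $\sum_nt_n=1$. Then $\Lambda(\theta u_n)\to\Lambda(0)$ for every $\theta\in[0,1)$.
\end{lemma}

\begin{proof}
Let $W_j$ be the set of such combinations of the $u_n$ with $n\ge j$. Fix $\varepsilon>0$. Choose $v_j\in W_j$ successively so that, with $s_j:=\sum_{l\le j}2^{-l}v_l$ and $s_0:=0$,
\[
\Lambda(s_{j-1}+2^{1-j}v_j)\le\inf_{v\in W_j}\Lambda(s_{j-1}+2^{1-j}v)+2^{1-2j}\varepsilon .
\]
Put $r_j:=2^{j-1}\sum_{l\ge j}2^{-l}v_l\in W_j$. Then $r_1=s_{j-1}+2^{1-j}r_j$ and $r_{j+1}=2r_j-v_j$. If $\Lambda(r_1)$ is attained at $\mu$, then
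\[
\la s_{j-1}+2^{1-j}v_j,\mu\ra-\Phi(\mu)\le\Lambda(r_1)+2^{1-2j}\varepsilon
=\la r_1,\mu\ra-\Phi(\mu)+2^{1-2j}\varepsilon .
\]
Hence $\la v_j,\mu\ra\le\la r_j,\mu\ra+2^{-j}\varepsilon$, that is, $\la r_{j+1},\mu\ra\ge\la r_j,\mu\ra-2^{-j}\varepsilon$. Since $\la r_j,\mu\ra\le\la u_j,\mu\ra\to0$, we get $\la r_1,\mu\ra\le\varepsilon$, and so $\Lambda(r_1)\le\Lambda(0)+\varepsilon$. Finally, $r_1\ge\theta u_n$ for all large $n$, because the $u_n$ decrease.
\end{proof}

The inductive construction in the next proof resembles that of Lindenstrauss and Phelps \cite{LP}.

\begin{lemma}\label{james}
Suppose that $\Lambda(v)$ is attained for every $v\in\mathcal U$ for which it is finite. Then for every $u\in\mathcal U$ and $M\in\mathbb R$, the integrals $\la u,\mu\ra$ are bounded on $\{\Phi\le M\}$, and $u$ is uniformly integrable over this set.
\end{lemma}

\begin{proof}
We first prove that $\Lambda$ is finite on $\mathcal U$. Suppose $\Lambda(u)=\infty$. By inner regularity there are increasing compact sets $E_n$, on each of which $u$ is bounded, with $\Lambda(u1_{E_n})\to\infty$. We may thus assume that $u=0$ off $\bigcup_nE_n$. Put
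\[
u_n:=u1_{Y\setminus E_n},\qquad t^*:=\sup\{t\ge0:\Lambda(tu)<\infty\}\le1 .
\]
Adding a $\sigma$-integrable function $z\ge0$ increases $\Lambda$ by at most $\la z,\sigma\ra$. Since $u-u_n$ is $\sigma$-integrable, for any such $z$ and any $n$ the value $\Lambda(z+tu_n)$ is finite if $0\le t<t^*$ and infinite if $t>t^*$. Lemma~\ref{simons}, applied to $\Phi-\la z,\cdot\ra$ and $t'u_n$ with $t<t'<t^*$, gives
\begin{equation}\label{sub}
\lim_{n\to\infty}\Lambda(z+tu_n)=\Lambda(z)\qquad\text{if }0<t<t^*\text{ or }t=0.
\end{equation}

Let $\eta_j:=4^{-j}$ and $\gamma_j:=\Lambda(0)+1-2^{-j}$. Starting with $z_0:=0$ and $n_0:=1$, we construct $\sigma$-integrable functions $z_j$ with $\Lambda(z_j)=\gamma_j$. By \eqref{sub}, choose $l_j\ge n_{j-1}$ so that
\begin{equation}\label{step}
\Lambda\bigl(z_{j-1}+(t^*-\eta_j)^+u_{l_j}\bigr)\le\gamma_{j-1}+\eta_j .
\end{equation}
As $\Lambda(z_{j-1}+(t^*+\eta_j)u_{l_j})=\infty$, there is $n_j>l_j$ such that the Lipschitz function
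\[
t\mapsto\Lambda\bigl(z_{j-1}+tu1_{E_{n_j}\setminus E_{l_j}}\bigr)
\]
exceeds $\gamma_j$ at $t=t^*+\eta_j$. It equals $\gamma_{j-1}$ at $0$, hence it equals $\gamma_j$ at some $t_j\in(0,t^*+\eta_j)$. Put $z_j:=z_{j-1}+t_ju1_{E_{n_j}\setminus E_{l_j}}$.

The sets $E_{n_j}\setminus E_{l_j}$ are disjoint, so $z:=\lim_jz_j$ satisfies $z\le z_{j-1}+(t^*+\eta_j)u_{l_j}$ for every $j$. In particular $z\in\mathcal U$, and $\Lambda(z)=\Lambda(0)+1$. For each $\mu\in\cA$, \eqref{step} gives
\[
\la z,\mu\ra-\Phi(\mu)\le\Lambda(0)+1-2^{1-j}+4^{-j}\bigl(1+2\la u,\mu\ra\bigr),
\]
which is less than $\Lambda(z)$ for large $j$. So $\Lambda(z)$ is finite and not attained, a contradiction.

Now let $u\in\mathcal U$ and $\Phi(\mu)\le M$. Then $\la u,\mu\ra\le\Lambda(u)+M$. If $D_n\downarrow\varnothing$ and $t>0$, Lemma~\ref{simons} applied to $2tu1_{D_n}$ with $\theta=1/2$ yields
\begin{equation}\label{ui}
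\sup_{\Phi(\mu)\le M}\la u1_{D_n},\mu\ra\le\frac{\Lambda(tu1_{D_n})+M}{t}\ \longrightarrow\ \frac{\Lambda(0)+M}{t}.
\end{equation}
It remains to let $t\to\infty$.
\end{proof}

\section{Vanishing parts of admissible measures}\label{secgraft}

In this section (B), (T) and (C) hold and $V_f$ is finite. By (B) and $|Q|\le J$, $J(\mu,\nu)$ is bounded when $\mu,\nu$ range over a bounded set. We define $G_f(\rho):=Q(\rho)+2\la f,\rho\ra$ also for measures $\rho$ dominated by an element of $\cA_f$.

\begin{lemma}\label{graft}
Let $(\mu_n)\subset\cA_f$ be bounded, let $D_n\downarrow\varnothing$, and let $\rho_n\le\mu_n|_{D_n}$. Then $J(\rho_n,\nu)\to0$ for every $\nu\in\cA_f$, and
\[
\liminf_{n\to\infty}G_f(\rho_n)\ge0 .
\]
\end{lemma}

\begin{proof}
Fix $\nu\in\cA_f$. Let $\theta_n$ be the function on $Y$ equal to $a_i^{-1}\la g_i,(\rho_n-\nu)^+\ra$ on the $i$-th summand. Then $0\le\theta_n\le1$, and $\theta_n\to0$ pointwise by (T) and Lemma~\ref{tight}. Put
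\[
\nu_n:=(1-\theta_n)\nu+(\rho_n-\nu)^+=\nu+\rho_n-\omega_n,\qquad\omega_n:=\theta_n\nu+\rho_n\wedge\nu .
\]
We have $\la g_i,\nu_n\ra=a_i$, $\nu_n\le\nu\vee\rho_n\le\sigma$, and $\nu_n\le\nu+\mu_n$. Hence $(\nu_n)$ is a bounded sequence in $\cA_f$.

Since $\omega_n\le(\theta_n+1_{D_n})\nu$, dominated convergence gives $\la u,\omega_n\ra\to0$ for each $\nu$-integrable $u$. Thus $\omega_n\to0$ vaguely, $J(\omega_n,\nu)\to0$, and $\la|f|,\omega_n\ra\to0$. Also $\rho_n\to0$ vaguely, as $\rho_n\le\sigma|_{D_n}$. So $\nu_n\to\nu$ vaguely, and (C) gives $J(\nu_n,\nu)\to J(\nu)$. It follows that $J(\rho_n,\nu)\to0$.

As $\omega_n\le2\nu$, we also get $J(\omega_n)\to0$ and $J(\omega_n,\rho_n)\to0$. Consequently,
\[
V_f\le G_f(\nu_n)=G_f(\nu)+G_f(\rho_n)+o(1).
\]
The lemma follows because $G_f(\nu)$ can be taken arbitrarily close to $V_f$.
\end{proof}

\begin{corollary}\label{corui}
The functions $f^-$ and $U^\nu$, $\nu\in\cA_f$, are uniformly integrable over every bounded subset of $\cA_f$.
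\end{corollary}

\begin{proof}
Let $\mu_n\in\cA_f$, $J(\mu_n)\le M$, and $D_n\downarrow\varnothing$. For $U^\nu$ take $\rho_n:=\mu_n|_{D_n}$. For $f^-$ take $\rho_n:=t\mu_n|_{D_n\cap\{f<0\}}$ with $0<t\le1$. Then $G_f(\rho_n)\le t^2M-2t\la f^-1_{D_n},\mu_n\ra$, so $\limsup_n\la f^-1_{D_n},\mu_n\ra\le tM/2$. Let $t\to0$.
\end{proof}

\begin{lemma}\label{sets}
There are increasing Borel sets $E_n\subset Y$ and measures $\nu_j\in\cA_f$ such that $E:=\bigcup_nE_n$ carries every element of $\cA_f$, and $\sigma|_{E_n}\le n(\nu_1+\dots+\nu_n)$. Moreover, $\la f^-,\cdot\ra$ is bounded on every bounded subset of $\cA_f$.
\end{lemma}

\begin{proof}
By (T), applied to the sets $\{J\le n\}$, one $\sigma$-compact set $Y_0$ carries all admissible measures. The measure $\sigma|_{Y_0}$ is $\sigma$-finite. Each $\nu\in\cA_f$ has a Borel density $p_\nu$ with respect to it, vanishing off $Y_0$. Choose $\nu_j\in\cA_f$ so that $\bigcup_j\{p_{\nu_j}>0\}$ is an essential union of all the sets $\{p_\nu>0\}$, and put $E_n:=\{p_{\nu_1}+\dots+p_{\nu_n}>1/n\}$. This proves the first assertion. The second follows from Corollary~\ref{corui} with $D_n:=E\setminus E_n$, since $f$ is $\sigma$-integrable on $E_n$.
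\end{proof}

\section{Proof of Theorem~\ref{main}}\label{pfmain}

If the sublevel sets in (ii) are compact, then $\fS_f$ is the intersection of a nested family of nonempty compact sets. So it is nonempty and compact, and (i) holds.

\subsection{Necessity: (i) implies (iii)}
We apply Sec.~\ref{secjames} with $\Phi=Q$. For $v\in\mathcal U$, the field $f=-v/2$ has $\cA_f=\cA$ and $V_f=-\Lambda(v)$. So the hypothesis of Lemma~\ref{james} holds. Every bounded set lies in some set $\{Q\le M\}$. Taking $u=g_i$, we obtain (T) from Lemma~\ref{tight}.

As $\cA$ is convex, $U^\nu\in\mathcal U$ for each $\nu\in\cA$. Let $\mu_n\to\mu$ be as in (C). Choose increasing compact sets $L_m$, on each of which $U^\nu$ is bounded, whose union $L$ carries $\mu$ and all $\mu_n$. The integrals of $U^\nu$ over $L_m$ converge by Lemma~\ref{dom}, and those over $L\setminus L_m$ are uniformly small by Lemma~\ref{james}. This proves (C).

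If (B) fails, there are $M$ and $\mu_n,\nu_n\in\{Q\le M\}$ with $J(\mu_n,\nu_n)\ge4^n$. Put $u:=\sum_n2^{-n}U^{\nu_n}$. For $\lambda\in\cA$ we have $\la u,\lambda\ra=\sum_n2^{-n}\la U^\lambda,\nu_n\ra<\infty$, by Lemma~\ref{james} applied to $U^\lambda$. Thus $u\in\mathcal U$. But $\la u,\mu_n\ra\ge2^n$, contrary to the same lemma.

\subsection{Sufficiency: (iii) implies (ii)}
Let $V_f$ be finite, and put $\cB:=\{\mu\in\cA_f:G_f(\mu)\le c\}$.

We first show that $\cB$ is bounded. Suppose that $\mu_n\in\cB$ and $J(\mu_n)\to\infty$, and fix $\nu\in\cA_f$. By (B), there is $M$ such that $J(\lambda)<M$ for all $\lambda\in\cA$ with $Q(\lambda)\le Q(\nu)+1$. For large $n$ choose $t_n\in(0,1)$ so that $\lambda_n:=(1-t_n)\nu+t_n\mu_n$ satisfies $J(\lambda_n)=M$. Then $t_n^2J(\mu_n)\le M$, so $t_n\to0$, and $\lambda_n\to\nu$ vaguely because $\mu_n\le\sigma$. Now (C) yields $t_nJ(\mu_n,\nu)\to0$, whence
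\[
Q(\nu)+1<Q(\lambda_n)=Q(\nu)+t_n^2Q(\mu_n)+o(1).
\]
By Lemma~\ref{sets}, $t_n\la f^-,\mu_n\ra\le\la f^-,\lambda_n\ra\le M'$ with $M'$ independent of $n$. Therefore $G_f(\mu_n)\ge\frac12t_n^{-2}-2M't_n^{-1}\to\infty$, which is impossible.

By Lemma~\ref{dom}, it remains to show that $\cB$ is vaguely closed. Let a net $(\mu_s)\subset\cB$ converge vaguely to $\mu$. The quantities $J(\mu_s)$ and $\la f^-,\mu_s\ra$ are bounded, and hence so is $\la f^+,\mu_s\ra$. Lemmas~\ref{dom}(b) and~\ref{tight} show that $\mu\in\cA_f$.

Take $E_n$ and $E$ from Lemma~\ref{sets}, and put $D_n:=E\setminus E_n$ and $\sigma_n:=\sigma|_{E_n}$. Then $J(\sigma_n)$ and $\la|f|,\sigma_n\ra$ are finite, and $U^{\sigma_n}$ is uniformly integrable over $\cB\cup\{\mu\}$ by Corollary~\ref{corui}. For $\lambda\in\cA_f$ write
\[
H_n(\lambda):=G_f(\lambda)-G_f(\lambda|_{D_n})=G_f(\lambda|_{E_n})+2Q(\lambda|_{E_n},\lambda|_{D_n}).
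\]
Replace $D_n$ in the last term by $E_m\setminus E_n$, where $m>n$. The resulting function of $\lambda$ is vaguely continuous by Lemma~\ref{dom}(a). It differs from $H_n(\lambda)$ by at most $2\la U^{\sigma_n}1_{D_m},\lambda\ra$, which tends to zero uniformly on $\cB\cup\{\mu\}$ as $m\to\infty$. Hence $H_n(\mu_s)\to H_n(\mu)$ for each $n$.

Choose $s_n$ with $H_n(\mu_{s_n})\ge H_n(\mu)-1/n$. Then
\[
c\ge G_f(\mu_{s_n})\ge H_n(\mu)-1/n+G_f(\mu_{s_n}|_{D_n}).
\]
Here $H_n(\mu)\to G_f(\mu)$ by dominated convergence, and the last term has nonnegative lower limit by Lemma~\ref{graft}. Thus $\mu\in\cB$.\hfill$\square$

\section{Proof of Theorem~\ref{pos}}

Assume (T), and let $f\ge0$. Let a net $(\mu_s)\subset\cA_f$ with $G_f(\mu_s)\le c$ converge vaguely to $\mu$. By \eqref{JQ}, $J(\mu_s)$ and $\la f,\mu_s\ra$ are bounded, so $\mu\in\cA_f$ by Lemmas~\ref{dom} and~\ref{tight}. For $\lambda\in\cA$,
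\[
Q(\lambda)=\int\bigl[k^++(b-k^-)^+\bigr]\,d(\lambda\otimes\lambda)-\int h\,d(\lambda\otimes\lambda)-\sum_{i,j}b_{ij}a_ia_j .
\]
By Lemma~\ref{dom}, the first integral and $\la f,\lambda\ra$ are vaguely lower semicontinuous, and the second integral is continuous. Hence $G_f(\mu)\le c$. All sublevel sets of $G_f$ are therefore compact, and (i) follows.

It is clear that (i) implies (ii). Assume (ii), fix $i\in I$ and $t>0$, and use Sec.~\ref{secjames} with $\Phi=Q$. Let Borel functions $\varphi_n\ge0$ on $A_i$ increase to $1$, and put $u_n:=g_i(1-\varphi_n)$. Consider $v=2t\sum_nt_nu_n$, where $t_n\ge0$ and $\sum_nt_n=1$. The field $f:=tg_i\sum_nt_n\varphi_n$ is of the kind in (ii), and $G_f=Q-\la v,\cdot\ra+2ta_i$ on $\cA_f=\cA$. So $\Lambda(v)$ is attained. Since $\Lambda(2tu_1)\le\Lambda(0)+2ta_i$, Lemma~\ref{simons} gives $\Lambda(tu_n)\to\Lambda(0)$. As in \eqref{ui}, we conclude that
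\[
\sup_{\mu\in\cB}\la g_i(1-\varphi_n),\mu\ra\to0\quad\text{for every bounded }\cB\subset\cA.
\]
The choice $\varphi_n=1-1_{D_n}$ and Lemma~\ref{tight} give (T). If $X$ is $\sigma$-compact, choose $\varphi_n\in C_0(A_i)$ instead. Then the fields used are continuous, and (T) follows directly.\hfill$\square$

\section{Proof of Theorem~\ref{split} and Corollary~\ref{cor}}

\subsection{An auxiliary assertion}
Let $\kappa$ be weakly consistent. Scaling and inner regularity give
\begin{equation}\label{cap}
\int_Eg_i\,d\nu\le\max(1,\|\nu\|)\,C_i(E)\qquad\text{for }\nu\in\cE^+,\ \nu\le\sigma^i .
\end{equation}

\begin{lemma}\label{tail}
If $C_i(E)<\infty$, then $\inf_KC_i(E\setminus K)=0$, where $K$ ranges over the compact subsets of $A_i$.
\end{lemma}

\begin{proof}
Otherwise there are $\delta>0$ and measures $\nu_n\le\sigma^i$ with disjoint compact supports in $E$ such that $\|\nu_n\|\le1$ and $\la g_i,\nu_n\ra\ge\delta$. As $\sum_n\nu_n\le\sigma^i$, we have $\nu_n\to0$ vaguely. By (K2), after passing to a subsequence, $\sum_{j<n}\kappa(\nu_j,\nu_n)\le1/2$ for all $n$. Then $\|\nu_1+\dots+\nu_n\|^2\le2n$, and \eqref{cap} gives $n\delta\le\sqrt{2n}\,C_i(E)$ for all $n$, which is absurd.
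\end{proof}

\subsection{Proof of Theorem~\ref{split}}
By local finiteness, $S\mu:=\sum_i\mu^i$ is a measure on $X$ depending vaguely continuously on $\mu$, and $J(\mu,\nu)=\kappa(S\mu,S\nu)$. So (B) follows from \eqref{JQ} and (K1), and (C) from (K2). By Theorems~\ref{main} and~\ref{pos}, each of (i) and (ii) is equivalent to (T).

As $\|\mu^i\|^2\le J(\mu)$, (iii) implies (T) by \eqref{cap} and Lemma~\ref{tail}. Conversely, let $C_i(A_i)=\infty$. For each compact $K\subset A_i$ we then have $C_i(A_i\setminus K)=\infty$, because $\int_Kg_i\,d\sigma^i<\infty$. So there is $\nu_K\le\sigma^i$, carried by $A_i\setminus K$, with $\|\nu_K\|\le1$ and $\la g_i,\nu_K\ra=a_i$. Replace the $i$-th component of a fixed element of $\cA$ by $\nu_K$. The resulting family is bounded by (K1) and violates \eqref{eqT}. Thus (i)--(iii) are equivalent. That (iv) implies (iii) is immediate from the definitions.

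Finally, let $X$ be $\sigma$-compact and assume (iii). We adapt the minimax proof of Rainwater's lemma (see \cite[Sec.~9.4]{Ru}). By Lemma~\ref{tail}, there are compact sets $K_n\uparrow A_i$, $n\ge1$, with $\sqrt\beta\,C_i(A_i\setminus K_n)<2^{-n-1}$. Fix $n$, and put $L_n:=K_{n+1}\setminus K_n$ and $\pi:=\sigma^i|_{L_n}$. Let $\mathcal N$ be the vaguely closed convex hull of the set of measures $\nu$ on $K_{n+1}$ with $\|\nu\|\le1$ and $\la g_i,\nu\ra\le1$. It is compact. By (K1) and the lower semicontinuity of $\kappa$, $\|\nu\|^2\le\beta$ on $\mathcal N$. For continuous $\varphi:K_{n+1}\to[0,1]$ put
\[
\Psi(\varphi,\nu):=\la g_i\varphi,\pi\ra+\la g_i(1-\varphi),\nu\ra .
\]
Approximating indicator functions in $L^1(\pi+\nu)$ and using \eqref{cap}, we get
\[
\inf_\varphi\Psi(\varphi,\nu)=\la g_i,\pi\wedge\nu\ra\le\sqrt\beta\,C_i(A_i\setminus K_n),\qquad\nu\in\mathcal N.
\]
For a function that is affine in each of two variables ranging over convex sets, and continuous in the second one, which ranges over a compact set, $\inf\sup=\sup\inf$ \cite{Fan}. Hence some $\varphi$ satisfies $\Psi(\varphi,\nu)<2^{-n-1}$ for all $\nu\in\mathcal N$.

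Put $P_n:=L_n\cap\{\varphi<1/2\}$. Then $\int_{L_n\setminus P_n}g_i\,d\sigma^i\le2^{-n}$. Also $\int_{P_n}g_i\,d\nu\le2^{-n}$ whenever $\|\nu\|\le1$. Indeed, otherwise a multiple $\nu'$ of $\nu|_{P_n}$ would lie in $\mathcal N$ and have $\la g_i,\nu'\ra>2^{-n}$, giving $\Psi(\varphi,\nu')>2^{-n-1}$. Thus $F_i:=\bigcup_nP_n$ has $g_i$-capacity at most $1$, and $\int_{A_i\setminus F_i}g_i\,d\sigma^i\le\int_{K_1}g_i\,d\sigma^i+1$.\hfill$\square$

\subsection{Proof of Corollary~\ref{cor}}
If $\kappa\ge0$, Theorem~\ref{split} applies. Assume (Z3). For compact $A_i$ we have $C_i(A_i)\le\la g_i,\sigma^i\ra<\infty$. Otherwise let $C<\infty$ be the interior capacity of $A_i$, and let $\nu$ be as in the definition of $C_i(A_i)$. Then $\nu(X)\le C^{1/2}$, which suffices for bounded $g_i$. In the remaining case $g_i^{r_i}\le\kappa(\cdot,\tau_i)$ holds $\nu$-a.e., and H\"older's inequality gives $\la g_i,\nu\ra\le\|\tau_i\|^{1/r_i}\nu(X)^{1-1/r_i}$. So (iii) holds.

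If $\kappa$ takes negative values, then $X$ is compact. So $I$ and $\sigma(Y)$ are finite, $\inf_{A_i}g_i>0$, and $\kappa^-$ is bounded. By (Z2) $k^-$ is bounded too, so (A) holds. Assertion (iii) and condition (T) are trivial. Since $J(\mu,\nu)=\kappa(S\mu,S\nu)+2\kappa^-(S\mu,S\nu)$, (B) follows from \eqref{JQ} and the Cauchy--Schwarz inequality, and (C) from consistency and Lemma~\ref{dom}. Theorem~\ref{main} now gives (i) and (ii).\hfill$\square$

\section{Proof of Theorem~\ref{fixed}}\label{pffixed}

Let $\cR$ consist of all $\mu\le\sigma$ with $J(\mu)<\infty$ and $\la g_i,\mu\ra\le a_i$ for all $i$. Note that $\widehat G=G_f$ on $\cA_f$. On each of the convex sets $\cR$ and $\cR_\ell$, any two minimizers of $\widehat G$ satisfy $\|R\mu-R\mu'\|=0$ by the parallelogram identity. They therefore coincide, since $\kappa$ is perfect and the $\sigma^i$ are pairwise singular.

We show that $\widehat G$ has a minimizer on $\cR$. Along a minimizing sequence $\|R\mu\|$ is bounded, and by \eqref{JQ} so is $J(\mu)$. By Lemma~\ref{dom}, a subnet $(\mu_s)$ converges vaguely to some $\lambda\in\cR$. Consistency, applied to the sums of the components of each sign, gives $\|R\lambda+\zeta\|\le\liminf_s\|R\mu_s+\zeta\|$. Let $0<w<w_i$ or $w=0$, and write
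\[
\la\psi_i,\mu^i\ra+w(a_i-\la g_i,\mu\ra)=wa_i+\la(\psi_i-wg_i)^+,\mu^i\ra-\la(wg_i-\psi_i)^+,\mu^i\ra .
\]
The last integrand is at most $wg_i1_{\{\psi_i<wg_i\}}$. Its integrals outside a large compact set are thus uniformly small along the net, by \eqref{cap} and Lemma~\ref{tail}. By Lemma~\ref{dom}, the whole expression is lower semicontinuous along the net. It is nonnegative, so this property survives taking the supremum over $w$ and summing over $i$. Hence $\lambda$ minimizes $\widehat G$ on $\cR$, and $\widehat G(\lambda)\le V_f$.

We next prove that $\widehat G(\lambda)=V_f$. Fix $\varepsilon\in(0,1)$ and $\varepsilon_i>0$ with $\sum_i\varepsilon_i(1+a_i)\le\varepsilon$. Put $d_i:=a_i-\la g_i,\lambda\ra$, and $\rho^i:=0$ if $d_i=0$. If $d_i>0$, then $w_i<\infty$, and the set $\{\psi_i<(w_i+\varepsilon_i)g_i\}$ has infinite $C_i$. It therefore carries a compactly supported $\nu\le\sigma^i$ with $\|\nu\|\le\varepsilon_i$ and $\la g_i,\nu\ra\ge a_i$. Choose $\rho^i\le(\nu-\lambda^i)^+$ with $\la g_i,\rho^i\ra=d_i$. Then $\lambda+\rho\in\cA_f$,
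\[
\|R\rho\|\le\|S\rho\|\le\varepsilon,\qquad\sum_i\la\psi_i,\rho^i\ra\le\sum_iw_id_i+\varepsilon .
\]
Hence $V_f\le\widehat G(\lambda)+O(\varepsilon)$, as required. By uniqueness, $\fS_f\ne\varnothing$ if and only if all $d_i=0$.

If $d_\ell>0$, then $w_\ell<\infty$, and for each $\mu\in\cR_\ell$ the measure $(1-t)\lambda+t\mu$ lies in $\cR$ for small $t>0$. By convexity $\lambda$ minimizes $\widehat G$ on $\cR_\ell$, so $m_\ell=a_\ell-d_\ell<a_\ell$. Conversely, if $m_\ell<a_\ell$, the minimizer on $\cR_\ell$ lies in $\cR\subset\cR_\ell$. It then equals $\lambda$, and $d_\ell>0$.\hfill$\square$

\section{On the sharpness of the conditions}\label{sharp}

In all the examples the matrix is electrostatic and $g_i=a_i=1$; $\varepsilon_x$ denotes the unit mass at $x$. The first three show that none of (T), (B), (C) follows from the other two, even for positive definite kernels.

\begin{example}
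Take the kernel $|x-y|^{-1}$ and the single plate $\mathbb R^3$. Then (B) and (C) hold for every constraint. For Lebesgue measure (T) fails, as the uniform distributions on large balls show. Now let $B_n$, $n\ge1$, be the ball of radius $2^{-n}$ centered at $(n,0,0)$, and let $\sigma$ have the density $e^{-|x|}+\sum_n8^n1_{B_n}$. The support of $\sigma$ has infinite capacity, and $\sigma$ has infinite mass. Nevertheless, Theorem~\ref{split}(iv) holds with $F=\bigcup_nB_n$, so the problem is solvable whenever $V_f$ is finite.
\end{example}

\begin{example}
Let $X=\{0,1,2,\dots\}\times\{+1,-1\}$ be discrete, the two copies of the integers being plates of opposite signs. Put $\kappa((n,s),(m,t)):=\delta_{nm}(8^n+\delta_{st})$, and let the constraint give mass $2^{-n}$ to $(n,\pm1)$. If $x_n$ and $y_n$ are the masses of $\mu$ at these points, then
\[
Q(\mu)=\sum_n\bigl[8^n(x_n-y_n)^2+x_n^2+y_n^2\bigr],\qquad
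J(\mu)=\sum_n\bigl[8^n(x_n+y_n)^2+x_n^2+y_n^2\bigr].
\]
Condition (T) holds since $\sigma$ is finite. Condition (C) holds since bounded, coordinatewise convergent sequences in $\ell^2$ converge weakly. Among all sequences with $0\le x_n,y_n\le2^{-n}$ and unit sums, the first series is minimized only by $x_n=y_n=\min(2^{-n},1/4)$, for which $J=\infty$. Moving the tails of these sequences to $n=0$ gives admissible measures whose energies approach this minimum. So the problem is unsolvable for $f=0$, and (B) fails. This also shows that (A) cannot be omitted from Theorem~\ref{pos}.
\end{example}

\begin{example}
Take the single plate $X=\{0,1,2,\dots\}$, the kernel $\kappa(n,m):=2^{n+m}$, and $\sigma(\{n\}):=2^{-n}$. Then (A), (B) and (T) hold. The bounded sequence $\mu_n:=(1-2^{-n})\varepsilon_0+2^{-n}\varepsilon_n$ tends vaguely to $\varepsilon_0$, while $J(\mu_n,\varepsilon_0)\to2\ne J(\varepsilon_0)$. So (C) fails. The problem is solvable for all nonnegative fields with finite $V_f$, but not for all Borel fields with finite $V_f$.
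\end{example}

\begin{example}
Convexity cannot be omitted from Theorem~\ref{main}. Take the single plate $X=\{0,1\}$ with the counting measure as the constraint, and let $\kappa=1$ on the diagonal and $\kappa=\infty$ off it. Then $\cA=\{\varepsilon_0,\varepsilon_1\}$, so assertion (i) holds while (B) fails.
\end{example}

\begin{example}
Theorem~\ref{pos} has no unconstrained counterpart. Let $A_1:=\{0\}\cup\{1/n:n\ge1\}$ and $A_2:=\{2\}$ have opposite signs, and let $X:=A_1\cup A_2\subset\mathbb R$. Put $\kappa(x,y):=u(x)u(y)$, where $u(0)=0$, $u(1/n)=1-1/n$ and $u(2)=1$. The plates are compact, and the kernel is bounded, lower semicontinuous and positive definite. Without a constraint, the energy $(1-\la u,\mu^1\ra)^2$ has infimum $0$, which is not attained. With any constraint such that $\cA\ne\varnothing$, a minimizer exists by Theorem~\ref{pos}.
\end{example}

\end{document}
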